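\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{\it Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{{\rm T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Nearly Optimal Schemes for Subspace Approximation\\ via Maximum Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop approximation schemes for fitting an $n$-dimensional affine subspace to $M$ points in $\R^N$, where the error is the $\ell_p$-norm of the Euclidean distances and $2\le p\le\infty$. A deterministic algorithm finds a $(1+\eps)$-approximation in $MN\polylog(M)\cdot\exp(O(\frac{n^2}{\eps}\log^2\frac1\eps))$-time for every such $p$. For $p=\infty$, the previous schemes with linear dependence on $M$ were doubly exponential in $n$. A randomized variant replaces $n^2/\eps$ by
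\[
\cE=n\cdot\min\big\{q/\eps,\ \sqrt{nq/\eps},\ n/\eps\big\},\qquad q=\min\{p,\ \eps^{-1}\ln M\},
\]
which is linear in $n$ when $p$ and $\eps$ are fixed. We also give a matching reduction. For $p\ge C\eps^{-1}\log(1/\eps)$, including $p=\infty$, and $M\ge (n/\eps)^C$, the problem encodes gap-3SAT instances with $\Omega(\cE/\log(1/\eps))$ clauses. Hence none of the three terms in $\cE$ can be improved polynomially, unless 3SAT with $s$ clauses is solvable in $2^{s^{1-\beta}}$-time for some $\beta>0$.
\end{abstract}

\section{Introduction}

Let $P\subset\R^N$ consist of $M$ points. The subspace approximation problem asks for an $n$-dimensional affine subspace $\mathcal A$ that minimizes
\[
d^{(p)}(P,\mathcal A):=\Big(\sum_{x\in P}d(x,\mathcal A)^p\Big)^{1/p},
\]
where $d(x,\mathcal A)$ is the Euclidean distance, and the sum becomes a maximum when $p=\infty$. For $p=2$ it is solved by the singular value decomposition. For $p>2$ it is NP-hard to approximate arbitrarily well \cite{BGK,GRSW}. One therefore looks for \emph{approximation schemes}, which come within a factor $1+\eps$ of the optimum in time nearly proportional to the size $MN$ of the data, multiplied by a function of $n$ and $\eps$.

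In this paper we ask how large that function must be. We give an algorithm for all $p\in[2,\infty]$, and a reduction which matches its exponent up to a factor $O(\log^3(1/\eps))$ for all sufficiently large $p$.

\subsection{Results and Previous Work for the $p=\infty$ Case}

Earlier algorithms for $p=\infty$ are of two kinds. The first kind runs in polynomial time and loses a growing factor. Semidefinite programming loses $O(\sqrt{\log M})$ \cite{VVYZ}. Iwen and Krahmer \cite{IK} combine greedy least-squares with the John ellipsoid to obtain the factor $O(\sqrt{n\log M})$ in only $\tilde O(MNn)$-time.

The second kind achieves the factor $1+\eps$ through core-sets. The first such algorithm took $N\cdot M^{{\rm poly}(n/\eps)}$-time \cite{HV02}. Har-Peled and Varadarajan \cite{HV04} made the dependence on $M$ linear, and Panigrahy \cite{Pan} improved their runtime to
\[
MN\cdot\exp\big(e^{O(n^2)}\eps^{-2}\log(1/\eps)\big).
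\]
To our knowledge, this doubly exponential dependence on $n$ has not been improved since 2004.

Theorem~\ref{thm:det} below gives a deterministic algorithm with runtime
\[
MN\polylog(M)\cdot\exp\big(O(n^2\eps^{-1}\log^2(1/\eps))\big).
\]
Its main step is simple. A semidefinite relaxation replaces the projection onto the unknown subspace by a matrix $Y$ with eigenvalues in $[0,1]$. If only $n$ eigenvalues are significant, then their eigenvectors span a good subspace. If not, the span of the top $n+1$ eigenvectors contains a direction orthogonal to the optimal subspace. We guess this direction and forbid it. When $Y$ is chosen to have maximum entropy, each correct guess lowers the entropy, so few guesses are needed.

\subsection{Results and Previous Work for General $p$}

For finite $p$, semidefinite programming gives an $O(\sqrt p)$-approximation \cite{DTV}. Shyamalkumar and Varadarajan \cite{SV} gave a randomized scheme which runs in $MN\exp(O(pn^2\eps^{-1}\log^2(n/\eps)))$-time. Sampling-based dimensionality reduction \cite{DV} and strong core-sets \cite{LMW} shrink the instance first, but to a size which is exponential in $p$.

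Theorem~\ref{thm:rand} below gives a randomized scheme with runtime $MN\polylog(M)\exp(O(\cE\log^2(1/\eps)))$, where
\begin{equation}\label{eq:E}
q:=\min\{p,\eps^{-1}\ln M\},\qquad
\cE:=\begin{cases}
nq/\eps & \text{if } q\le \eps n,\\
n^{3/2}\sqrt{q/\eps} & \text{if } \eps n\le q\le n/\eps,\\
n^2/\eps & \text{if } q\ge n/\eps.
\end{cases}
\end{equation}
Thus $\cE$ is the smallest of the three expressions. For fixed $\eps$ it is of order $n\cdot\min\{n,p,\log M\}$, compared with $pn^2$ in \cite{SV}. In particular, the runtime is $2^{O(n)}MN\polylog(M)$ for fixed $p$ and $\eps$. The extra ingredient is a random walk which rounds $Y$ almost without loss whenever its fractional eigenvalues are spread out. Guessing is then needed only when the entropy is already small.

Several ideas have precedents. The relaxation is that of \cite{VVYZ,DTV}, and our preconditioner is built from the two steps of \cite{IK}. Guessing under a decreasing potential appears in \cite{HV04,Pan}, and entropy potentials are familiar from correlation rounding \cite{BRS}. Branching on eigenvectors of a fractional projection has been used for exact low-rank optimization \cite{BCLP}. Our walk is a matrix analogue of pipage rounding \cite{AS}.

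\subsection{Lower Bounds and Previous Work}

The reductions in \cite{DTV,GRSW} encode an assignment in the normal vector of a hyperplane. This stores only about $n$ bits, and cannot explain an exponent such as $n^2/\eps$. We store the assignment in a stack of orthogonal matrices instead. Theorem~\ref{thm:lower} encodes gap-3SAT instances with $\Omega(\cE/\log(1/\eps))$ clauses whenever $p\ge C\eps^{-1}\ln(1/\eps)$ and $M\ge(n/\eps)^C$.

This reduction is unconditional. Since refutations of the Exponential Time Hypothesis have recently been claimed (see the discussion in \cite{Bar}), we draw conclusions only from the weaker assumption that 3SAT with $s$ clauses has no randomized $2^{s^{1-\beta}}$-time algorithm for any $\beta>0$; compare \cite{KM}. Under this assumption the optimal exponent is $\cE^{1\pm o(1)}$ throughout the above range (Corollary~\ref{cor:tight}). We do not treat $p<2$, and we do not claim optimality for $p$ below this range.

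\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and reduces the problem to well-conditioned instances. Section~\ref{sec:alg} develops the two approximation schemes. Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries: Notation and Setup}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_*$ for the nuclear norm. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$, and $\Pi_V$ is the orthogonal projection onto $V$. The minimum of $d^{(p)}(P,\mathcal A)$ over $n$-dimensional affine subspaces is denoted by $d_n^{(p)}(P)$. Points may be repeated. We assume that $1\le n<N$, that $M\ge3$, and that $\eps$ is below a small absolute constant.

Runtimes count real arithmetic operations, including elementary functions and rounding. Diagonalizing a symmetric $d\times d$ matrix is charged $O(d^3)$ operations. A quantity is \emph{small} if it is bounded by a fixed polynomial in $n$, $1/\eps$, and $\log M$. A computation is \emph{fast} if it takes $MN$ times a small number of operations.

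A $\delta$-net of the unit sphere of $\R^d$ with $(C/\delta)^d$ elements is obtained by normalizing the nonzero points of a cubic grid of mesh $\delta/\sqrt d$ inside the ball of radius $2$. For positive definite matrices $A,B$ of equal trace, let $\KL(A\|B):=\tr A(\ln A-\ln B)\ge0$. Monotonicity of relative entropy under measurements \cite{Lin} gives, for every unit vector $u$,
\begin{equation}\label{eq:dpi}
\KL(A\|B)\ \ge\ a\ln(a/b)-a+b\ \ge\ (\sqrt a-\sqrt b)^2,\qquad a=u^\T Au,\quad b=u^\T Bu.
\end{equation}

\subsection{Sketches, Ellipsoids, and Normalized Instances}

We use two standard deterministic algorithms. The first is from \cite{GLPW}, and the second is from \cite{CDM}.

\begin{thm}[Frequent Directions]\label{thm:FD}
Let $x_1,\dots,x_M\in\R^N$ and $G=\sum_jx_jx_j^\T$. In $O(MNm)$-time one can compute, in factored form, a matrix $\tilde G\succeq0$ of rank at most $m$ with $0\preceq G-\tilde G\preceq(\tr G/m)I$. If $m=2n$, the span $V$ of its $n$ leading eigenvectors minimizes $\sum_jd(x_j,V)^2$ over $n$-dimensional linear subspaces to within a factor of $2$.
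\end{thm}

\begin{thm}[Ellipsoidal rounding]\label{thm:ell}
Let $y_1,\dots,y_M$ span $\R^d$, and let $1\le p<\infty$. In $O(Md^3\log M)$-time one can compute $Q\succ0$ with
$z^\T Qz\le(\sum_j|\langle y_j,z\rangle|^p)^{2/p}\le4d^2\,z^\T Qz$ for all $z\in\R^d$.
\end{thm}

The following lemma removes the affine offset, large values of $p$, and points of very large norm. Its proof is given in Appendix~\ref{app}.

\begin{lem}\label{lem:norm}
Fix a constant $C_1$, and let $q$ be as in \eqref{eq:E}. A fast deterministic algorithm either solves the problem for $P$ exactly, or outputs a small number $K\ge1$ and a small number of $M$-point sets $P'\subset\R^{N+1}$, each with $(\sum_{x\in P'}\|x\|^q)^{2/q}\le K$. At least one of these sets has both of the following properties.
\begin{enumerate}
\item Some $(n+1)$-dimensional linear subspace $V^*$ has $d^{(q)}(P',V^*)\le1$.
\item Any $(n+1)$-dimensional linear subspace $V$ with $d^{(q)}(P',V)\le1+C_1\eps$ can be converted, by a fast computation, into an $n$-dimensional affine subspace $\mathcal A$ with $d^{(p)}(P,\mathcal A)\le(1+O(\eps))\,d_n^{(p)}(P)$.
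\end{enumerate}
\end{lem}

We can process every such set and keep the best answer. So we rename $P',n+1,N+1,q$ as $P,n,N,p$, and assume until the end of Section~\ref{sec:alg} that $P=\{x_1,\dots,x_M\}$ is \emph{normalized}:
\begin{equation}\label{eq:normalized}
2\le p\le\eps^{-1}\ln M,\qquad d^{(p)}(P,V^*)\le1,\qquad\Big(\sum_j\|x_j\|^p\Big)^{2/p}\le K.
\end{equation}
Here $V^*$ is an unknown $n$-dimensional linear subspace. It suffices to find such a subspace with error $1+O(\eps)$, since dividing $\eps$ by a constant does not affect our runtime bounds.

\subsection{Fractional Projections}

Let $\cF:=\{Y\in\R^{N\times N}: 0\preceq Y\preceq I,\ \tr Y=n\}$. For $Y\in\cF$ define
\[
F(Y):=\Big(\sum_j\big(x_j^\T(I-Y)x_j\big)^{p/2}\Big)^{2/p},\qquad
\theta(Y):=\lambda_{n+1}(Y),\qquad
\tau(Y):=\sum_{j>n}\lambda_j(Y).
\]
The function $F$ is convex, and $F(\Pi_V)=d^{(p)}(P,V)^2$. Also, $\theta(Y)\le\tau(Y)=\sum_{i\le n}(1-\lambda_i(Y))\le n$. Let $V(Y)$ be spanned by $n$ leading eigenvectors of $Y$. Since $I-Y\succeq(1-\theta(Y))\Pi_{V(Y)^\perp}$, we have
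\begin{equation}\label{eq:top}
(1-\theta(Y))\cdot d^{(p)}(P,V(Y))^2\le F(Y).
\end{equation}

\section{Approximation Results}\label{sec:alg}

In this section we construct the two schemes. Both explore a tree whose nodes are finite sets $U$ of forbidden unit vectors. At each node we $(i)$ find a fractional projection of nearly maximum entropy which fits $P$ and avoids $U$, $(ii)$ round it if possible, and otherwise $(iii)$ guess one more forbidden vector.

Let $\phi(t):=(t+\eps)\ln(t+\eps)$ and $L:=\ln(1+1/\eps)$. The function $h(t):=(1-t)\phi(0)+t\phi(1)-\phi(t)$ is concave on $[0,1]$ and vanishes at both endpoints. Moreover $|h'|\le\phi'(1)-\phi'(0)=L$, so that $0\le h(t)\le L\min\{t,1-t\}$. The \emph{entropy} $H(Y):=\tr h(Y)$ is therefore concave on $\cF$, is zero on projections, and satisfies
\begin{equation}\label{eq:H}
0\le H(Y)\le2L\,\tau(Y)\le2Ln.
\end{equation}
With $\Lambda:=(2Ln+1)/\eps$, define the concave objective
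\[
\Phi_U(Y):=H(Y)-\Lambda\max\Big\{0,\ F(Y)-1,\ \max_{u\in U}u^\T Yu-\eps\Big\},\qquad v(U):=\max_{Y\in\cF}\Phi_U(Y).
\]

\begin{lem}\label{lem:solve}
If $|U|$ is small, a fast deterministic algorithm finds $Y_U\in\cF$ with $\Phi_U(Y_U)\ge v(U)-\eps$. The matrix $Y_U$ is given as a multiple of $I$ plus a matrix of small rank.
\end{lem}

\noindent\textit{Proof:} We use projected supergradient ascent from $(n/N)I$. All matrices in $\cF$ have the same trace, so multiples of $I$ may be dropped from supergradients. The entropy then contributes $-\ln(I+Y/\eps)$, whose Frobenius norm is at most $\sqrt n/\eps$. The penalty contributes $0$, or $-\Lambda uu^\T$ with $u\in U$, or $\Lambda G$, where
\[
G=\sum_jw_jx_jx_j^\T,\qquad w_j=\big(x_j^\T(I-Y)x_j/F(Y)\big)^{p/2-1}.
\]
H\"older's inequality gives $\tr G\le K$. Replace $G$ by the sketch $\tilde G$ of Theorem~\ref{thm:FD} with $m=\lceil2\Lambda Kn/\eps\rceil$. Then $\Lambda|\langle G-\tilde G,Y'-Y\rangle|\le\Lambda Kn/m\le\eps/2$ for all $Y,Y'\in\cF$.

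The resulting directions have Frobenius norm at most $\Gamma:=\sqrt n/\eps+\Lambda K$, and $\cF$ has diameter at most $\sqrt{2n}$. By the standard bound for the supergradient method, the average of $T$ iterates has value at least $v(U)-\Gamma\sqrt{2n/T}-\eps/2$. So a small $T$ suffices.

Projection onto $\cF$ shifts all eigenvalues by a common amount and clips them to $[0,1]$. Hence the $t$-th iterate is a multiple of $I$ plus a matrix of rank at most $tm$, and every step is fast. \qed

\medskip
Call $U$ \emph{valid} if $\|\Pi_{V^*}u\|^2\le\eps$ for all $u\in U$. The empty set is valid. The next lemma shows that a valid set can always be extended at a definite cost in entropy.

\begin{lem}\label{lem:cut}
Let $U$ be valid, and write $Y=Y_U$, $\theta=\theta(Y)$, and $\tau=\tau(Y)$. Then
\begin{equation}\label{eq:valid}
F(Y)\le1+\eps,\qquad\max_{u\in U}u^\T Yu\le2\eps,\qquad0\le v(U)\le2L\tau+\eps.
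\end{equation}
Suppose also that $\theta>100\eps$. Let $\mathcal N$ be a $\sqrt\eps$-net of the unit sphere in the span of $n+1$ leading eigenvectors of $Y$. Then for some $u\in\mathcal N$ the set $U'=U\cup\{u\}$ is valid and
\[
v(U')\le v(U)-\theta/4.
\]
\end{lem}

\noindent\textit{Proof:} Validity gives $\Phi_U(\Pi_{V^*})=0$, so $v(U)\ge0$ and $\Phi_U(Y)\ge-\eps$. By \eqref{eq:H}, the maximum in the penalty term at $Y$ is at most $(2Ln+\eps)/\Lambda\le\eps$. Also $v(U)\le H(Y)+\eps$. This proves \eqref{eq:valid}.

Every $(n+1)$-dimensional space contains a unit vector $u^*\perp V^*$. Choose $u\in\mathcal N$ with $\|u-u^*\|\le\sqrt\eps$. Then $U'$ is valid, and $u^\T Yu\ge\theta$. Put $Y':=Y_{U'}$ and $\bar Y:=(Y+Y')/2$, and let $A,A',\bar A$ be obtained by adding $\eps I$ to $Y,Y',\bar Y$. Then
\[
H(\bar Y)-\tfrac12H(Y)-\tfrac12H(Y')=\tfrac12\KL(A\|\bar A)+\tfrac12\KL(A'\|\bar A).
\]
Applying \eqref{eq:valid} to $U'$ gives $u^\T A'u\le3\eps\le0.03\,\theta$, whereas $u^\T\bar Au\ge\theta/2$. By \eqref{eq:dpi}, the right-hand side above is at least $\frac12(\sqrt{0.5}-\sqrt{0.03})^2\theta\ge0.14\,\theta$. The penalty is convex and $\Phi_U\ge\Phi_{U'}$, so
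\[
v(U)\ge\Phi_U(\bar Y)\ge\tfrac12\big(v(U)-\eps\big)+\tfrac12\big(v(U')-\eps\big)+0.14\,\theta.
\]
Hence $v(U)-v(U')\ge0.28\,\theta-2\eps\ge\theta/4$. \qed

\medskip
These two lemmas suffice for the deterministic scheme. The randomized scheme also uses the following rounding result.

\begin{lem}\label{lem:round}
Let $Y\in\cF$ be represented as in Lemma~\ref{lem:solve}, and suppose that
\[
F(Y)\le1+\eps,\qquad\theta:=\theta(Y)>100\eps,\qquad\tau:=\tau(Y)\ge p\,\theta^2/\eps.
\]
Then a fast randomized algorithm outputs an $n$-dimensional subspace $V$ which satisfies $d^{(p)}(P,V)\le1+O(\eps)$ with probability at least $\eps/4$.
\end{lem}

\noindent\textit{Proof:} Set
\[
r:=\tau/\theta\ge100p,\qquad m:=p/2,\qquad\zeta:=\eps/K,\qquad f:=1/\lceil\max\{16n/\eps^3,\ p^2/\zeta^2\}\rceil.
\]
Round each eigenvalue of $Y$ up or down to a multiple of $f$ so that the sum remains $n$, and assign the rounded values to the eigenvectors in decreasing order. This changes $Y$ by at most $f$ in operator norm.

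We now run a random walk from this matrix. Let $Y=\sum_l\lambda_le_le_l^\T$ denote the current state. The index $i$ will always range over $i\le n$, and the index $j$ over $j>n$. Put
\[
t:=\sum_j\lambda_j=\sum_i(1-\lambda_i),\qquad\pi_j:=\lambda_j/t.
\]
Initially $|t-\tau|\le nf$. Hence $t\le2\tau$ and $\pi_j\le(\theta+f)/(\tau-nf)\le2/r$.

The walk continues while $t>\eps r$ and $\max_j\pi_j\le3/r$. In each step, independently choose $i$ with probability $(1-\lambda_i)/t$ and $j$ with probability $\pi_j$. Let $\gamma:=12p/r$ if $t\le r/6$, and $\gamma:=0$ otherwise. Then make one of two moves.
\begin{itemize}
\item With probability $\gamma$, add $f(e_ie_i^\T-e_je_j^\T)$ to $Y$.
\item Otherwise, add $\pm s(e_ie_j^\T+e_je_i^\T)$ to $Y$, with a uniform sign and $s^2:=f(\lambda_i-\lambda_j+f)$.
\end{itemize}
Comparing traces and determinants shows that either move replaces the eigenvalues $\lambda_i,\lambda_j$ by $\lambda_i+f,\lambda_j-f$. We let $e_i,e_j$ denote the corresponding new eigenvectors. Thus $Y$ stays in $\cF$, the inequalities $\lambda_i\ge\lambda_j$ persist, and $t$ drops by $f$. In particular, there are at most $\min\{2\tau,n\}/f$ steps. Note also that $s^2\le f(1-\lambda_j)$. At the end we output $V(Y)$. At most $n+n/f$ eigenvectors are ever involved, so the algorithm is fast.

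\smallskip
\emph{The walk rarely stops early.} One step changes the vector $\pi$ by $\frac f{t-f}(\pi-\mathbf 1_j)$, where $\mathbf 1_j$ is the $j$-th coordinate vector. This increment has mean zero and mean square norm at most $4f^2/(\eps r)^2$. By Doob's inequality, the probability that $\pi$ ever moves by $1/r$ from its initial value is at most
\[
r^2\cdot\frac nf\cdot\frac{4f^2}{(\eps r)^2}\le\frac\eps4.
\]
Outside this event the walk ends with $t\le\eps r$ and $\max_j\pi_j\le3/r$, and so with $\theta(Y)\le3\eps$.

\smallskip
\emph{The error grows slowly.} Fix $x\ne0$. Write
\[
\xi_l:=\langle x,e_l\rangle,\qquad a:=x^\T((1+\zeta)I-Y)x\ge\zeta\|x\|^2,\qquad\alpha:=\frac1a\sum_i(1-\lambda_i)\xi_i^2\le1.
\]
Let one step multiply $a$ by $1+\Delta$. Since $|\Delta|\le\sqrt f/\zeta\le1/p$, we have $(1+\Delta)^m\le1+m\Delta+m^2\Delta^2$.

For a move of the second kind, $\Delta=\mp2s\xi_i\xi_j/a$. Therefore $\Ex\Delta=0$ and
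\begin{equation}\label{eq:var}
\Ex\Delta^2\le\sum_{i,j}\frac{1-\lambda_i}t\cdot\frac3r\cdot\frac{4f(1-\lambda_j)\xi_i^2\xi_j^2}{a^2}\le\frac{12f\alpha}{t\,r}.
\end{equation}
For a move of the first kind, $\Delta=\Delta_+-\Delta_-$, where $\Delta_+=f\xi_j^2/a$ and $\Delta_-=f\xi_i^2/a$ lie in $[0,1/p]$. Hence $m\Delta+m^2\Delta^2\le\frac32m\Delta_+-\frac12m\Delta_-$. Here $\Ex\Delta_-=f\alpha/t$. This move occurs only when $t\le r/6$. In that case every $\lambda_j\le1/2$, and so $\Ex\Delta_+\le6f/r$.

For $t\le r/6$ we have $\gamma=24m/r$, and combining the two moves gives
\[
\Ex(1+\Delta)^m-1\le\frac{12m^2f\alpha}{t\,r}+\frac{24m}r\Big(\frac{9mf}r-\frac{mf\alpha}{2t}\Big)=\frac{216\,m^2f}{r^2}.
\]
For $t>r/6$ the same bound follows from \eqref{eq:var} alone.

Now let $\Psi:=\sum_{x\in P}\big(x^\T((1+\zeta)I-Y)x\big)^m$. Initially $\Psi^{1/m}\le1+\eps+K(\zeta+f)\le1+3\eps$. After at most $2\tau/f$ steps,
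\[
\Ex\Psi\le(1+3\eps)^m\exp(432\,m^2\tau/r^2)\le(1+3\eps)^me^{216m\eps},
\]
because $2m\tau/r^2=p\theta^2/\tau\le\eps$. By Markov's inequality, $\Psi\le(1+\eps)\Ex\Psi$ with probability at least $\eps/2$. So with probability at least $\eps/4$, the final matrix has both $F(Y)\le\Psi^{1/m}\le1+O(\eps)$ and $\theta(Y)\le3\eps$. The claim follows from \eqref{eq:top}. \qed

\begin{rem}
Moves of the second kind alone form a martingale. The occasional moves of the first kind cancel the effect of its variance, at a price proportional to the remaining eigenvalues $\lambda_j$. This is why the hypothesis involves $\theta^2$ rather than $\theta$, and it produces the middle case of \eqref{eq:E}.
\end{rem}

We can now prove the main results of this section.

\begin{thm}\label{thm:det}
Let $P\subset\R^N$ consist of $M$ points, and let $p\in[2,\infty]$. A deterministic algorithm computes an $n$-dimensional affine subspace $\mathcal A$ with $d^{(p)}(P,\mathcal A)\le(1+\eps)\,d_n^{(p)}(P)$ in time
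\[
MN\polylog(M)\cdot\exp\big(O(n^2\eps^{-1}\log^2(1/\eps))\big).
\]
All implied constants are absolute.
\end{thm}

\noindent\textit{Proof:} By Lemma~\ref{lem:norm} we may assume \eqref{eq:normalized}. Start from $U=\emptyset$. At a node $U$, compute $Y_U$. If $\theta(Y_U)\le100\eps$, record $V(Y_U)$. Otherwise create the children $U\cup\{u\}$, for $u$ in the net $\mathcal N$ of Lemma~\ref{lem:cut}. Explore this tree down to depth $Ln/\eps$, and return the best recorded subspace.

Follow the path of valid nodes provided by Lemma~\ref{lem:cut}. Along it $v$ starts at no more than $2Ln$, stays nonnegative, and drops by at least $25\eps$ per step. So the path reaches a node with $\theta(Y_U)\le100\eps$ within the depth limit. By \eqref{eq:top} and \eqref{eq:valid}, the subspace recorded there has error $1+O(\eps)$.

Each node has $(C/\sqrt\eps)^{n+1}=\exp(O(nL))$ children, so there are $\exp(O(n^2L^2/\eps))$ nodes. The work per node is fast by Lemma~\ref{lem:solve}. Polynomial factors in $n/\eps$ are absorbed by the exponential. \qed

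\begin{thm}\label{thm:rand}
Let $\cE$ be as in \eqref{eq:E}. A randomized algorithm achieves the guarantee of Theorem~\ref{thm:det}, with probability at least $0.9$, in time
\[
MN\polylog(M)\cdot\exp\big(O(\cE\log^2(1/\eps))\big).
\]
\end{thm}

\noindent\textit{Proof:} Again assume \eqref{eq:normalized}, so that $p$ now stands for $q$. We add one rule to the previous algorithm. If $\theta(Y_U)>100\eps$ and $\tau(Y_U)\ge p\,\theta(Y_U)^2/\eps$, then $U$ gets no children. Instead, we record the outputs of $\lceil12/\eps\rceil$ independent runs of the algorithm in Lemma~\ref{lem:round}. At every valid leaf, a subspace of error $1+O(\eps)$ is then recorded with probability at least $0.9$.

It remains to bound the length of the valid path $U_0\subset U_1\subset\cdots$ from Lemma~\ref{lem:cut}. Suppose that $U_0,\dots,U_{\ell-1}$ all have children, where $\ell\ge1$. Write $v_i,\theta_i,\tau_i$ for the values at $U_i$. For $i<\ell$ we have $100\eps<\theta_i\le\tau_i<p\,\theta_i^2/\eps$, so \eqref{eq:valid} gives
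\[
v_i\le3L\tau_i\le3L\min\{n,\ p\,\theta_i^2/\eps\}.
\]
Since $v_i-v_{i+1}\ge\theta_i/4$, it follows that
\[
\sqrt{v_i}-\sqrt{v_{i+1}}\ge\frac{\theta_i}{8\sqrt{v_i}}\ge\frac18\sqrt{\frac\eps{3Lp}}.
\]
Now $v_0\le3L\min\{n,p/\eps\}$ and $v_\ell\ge0$. Summing over $i$ gives $\ell\le24L\min\{\sqrt{np/\eps},\,p/\eps\}$. We also have $\ell\le Ln/\eps$, as before. Thus a depth limit of $O(L\cE/n)$ suffices, and the tree has $\exp(O(\cE L^2))$ nodes. \qed

\section{A Matching Lower Bound}\label{sec:lower}

In this section we encode a 3SAT formula in a subspace approximation problem. The intended solution is the graph of a stack of $B$ orthogonal $d\times d$ matrices, or the orthogonal complement of that graph. Each matrix stores $\Omega(d^2)$ symbols. A single point inspects $O(k)$ matrix entries, and detects a relative change of order $\sqrt{k/d}$.

We start from the quasi-linear PCP theorem \cite{BS,Din}, with the usual reduction to bounded occurrences \cite{PY}.

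\begin{thm}[Quasi-linear PCPs]\label{thm:PCP}
There are constants $\kappa>0$ and $\nu\ge3$, and a polynomial-time reduction from 3SAT instances with $s$ clauses to instances with $s\log^{O(1)}s$ clauses, with the following properties. Every output clause has three literals, and every variable occurs at most $\nu$ times. Satisfiable formulas are mapped to satisfiable formulas. Unsatisfiable formulas are mapped to formulas in which every assignment falsifies more than a $\kappa$ fraction of the clauses.
\end{thm}

We call formulas with these two output properties \emph{yes-instances} and \emph{no-instances} of gap-3SAT. Constants below may depend on $\kappa$ and $\nu$.

\subsection{Storing a Formula in a Projection}

Let $\eta>0$ be a small constant, to be chosen in Lemma~\ref{lem:sound}. Let $k\ge100$ be even, let $d\ge k/\eta$ be a multiple of $2k$, and let $B\ge1$. Set $N:=(B+1)d$. We call the first $d$ coordinates of $\R^N$ \emph{columns} and the other $Bd$ coordinates \emph{rows}. The rows are divided into $B$ blocks of size $d$. For an orthogonal projection $Z$ of rank $d$, define
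\[
R(Z):=DZD-I,\qquad D:={\rm diag}\big(\sqrt2\,I_d,\ \sqrt{2B}\,I_{Bd}\big).
\]

Divide the columns into \emph{groups} of size $k$. Color half of the groups red and half blue. In each block, color $g:=\lfloor\eta d/4\rfloor$ rows red and another $g$ rows blue, and call these rows \emph{active}. At least an $\eta/4$ fraction of all rows are active. A \emph{cell} is a pair $(i,J)$ consisting of an active row and a group of the same color.

Each cell will receive a \emph{label} $a\in\{1,2,3\}^b$, where $b:=\lfloor k/100\rfloor$. The cells of each color then provide $m:=bBgd/(2k)=\Omega(\eta Bd^2)$ places for symbols.

Take a gap-3SAT instance with at most $m/3$ clauses. By forming disjoint copies, we may assume that it has between $m/6$ and $m/3$ clauses. Assign distinct red places to the variables and distinct blue places to the clauses. A variable is true if its symbol is $1$. There is one \emph{test} for each clause and each $t\in\{1,2,3\}$. It fails exactly when the symbol of the clause is $t$ and the $t$-th literal is false. Thus each test reads one red cell and one blue cell.

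For a yes-instance, some labeling passes all tests. For a no-instance, every labeling fails more than a $\kappa/3$ fraction of them. There are at least $m/2$ tests, and each cell is read by at most $\nu b$ tests. So any $\varphi$ fraction of the cells is read by at most a $4\nu\varphi$ fraction of the tests.

To represent labels geometrically, choose sets $T_a\subset\{1,\dots,k\}$ of size $k/2$ with $|T_a\cap T_{a'}|\le3k/8$ for $a\ne a'$. By Hoeffding's inequality, each chosen set rules out at most an $e^{-k/16}$ fraction of the candidates. Since $3^b\le e^{k/16}$, a greedy search succeeds in $2^{O(k)}$-time. Put
\[
\mu:=\sqrt{\frac{2k}{(1-\eta)d}}\le\frac12,\qquad
\mathcal B_a:=\Big\{y\in\R^k:\ {\rm supp}\,y\subseteq T_a,\ \|y\|_\infty\le\mu\sqrt{2/k}\Big\}.
\]
Every vector in the box $\mathcal B_a$ has norm at most $\mu$.

Next we define a random \emph{window} $\omega$, which is a set of at most $2k+2$ coordinates together with a family $\cK_\omega$ of allowed principal submatrices. Write $[y]:=\left(\begin{smallmatrix}0&y^\T\\ y&0\end{smallmatrix}\right)$. Each of the following four types is chosen with probability $1/4$.
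\begin{enumerate}
\item $\omega=\{i\}$ for a uniform row $i$, and $\cK_\omega=\{0\}$.
\item $\omega=J\cup J'$ for independent uniform groups $J,J'$, and $\cK_\omega=\{0\}$.
\item $\omega=\{i\}\cup J$ for a uniform active row $i$ and a uniform group $J$, and $\cK_\omega=\{[y]:\|y\|\le\mu_{iJ}\}$. Here $\mu_{iJ}=\mu$ if $(i,J)$ is a cell, and $\mu_{iJ}=0$ otherwise.
\item $\omega=\{i\}\cup J\cup\{i'\}\cup J'$, where $(i,J)$ and $(i',J')$ are the cells read by a uniform test. The family $\cK_\omega$ consists of the block diagonal matrices $[y]\oplus[y']$ with $y\in\mathcal B_a$ and $y'\in\mathcal B_{a'}$, for labels $(a,a')$ which pass that test.
\end{enumerate}
Each $\cK_\omega$ is closed under negation, and its members have norm at most $\mu$. For $w\in\R^\omega$ and a symmetric matrix $S$ with principal submatrix $S_\omega$, define
\[
h_\omega(w):=\max_{A\in\cK_\omega}w^\T Aw\ge0,\qquad
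\delta_\omega(S):=\max\Big\{0,\ \max_{\|w\|=1}\big(w^\T S_\omega w-h_\omega(w)\big)\Big\}.
\]

\begin{lem}\label{lem:complete}
For a yes-instance there is a rank $d$ projection $Z$ with $R(Z)_\omega\in\cK_\omega$ for every window $\omega$.
\end{lem}

\noindent\textit{Proof:} Fix a labeling which passes all tests. In each block we construct orthonormal vectors $z_i\in\R^d$ for the active rows, one at a time. We require $z_i$ to vanish on the groups of the other color, and to lie in $\mathcal B_a$ on $J$ whenever the cell $(i,J)$ has label $a$.

These conditions define a cube of dimension $d/4$. Orthogonality to the earlier vectors imposes fewer than $g$ linear equations, since rows of different colors are automatically orthogonal. A vertex of the resulting polytope has at least $d/4-g\ge(1-\eta)d/4$ coordinates of magnitude $\mu\sqrt{2/k}$. Its norm is therefore at least $1$, and we let $z_i$ be its normalization.

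Complete the vectors of the $l$-th block to the rows of an orthogonal matrix $O_l$. Let $X$ be the $N\times d$ matrix obtained by stacking $I,O_1,\dots,O_B$. Then $D^{-1}X$ has orthonormal columns. The projection $Z$ onto their span has $R(Z)=XX^\T-I$. This matrix vanishes on the diagonal and between any two columns. Its entries between row $i$ and the columns form the vector $z_i$. Its entries between red and blue rows vanish. Hence all four types of window are satisfied. \qed

\begin{lem}\label{lem:sound}
If $\eta$ is sufficiently small, then for every no-instance, every rank $d$ projection $Z$, and either choice of $S=\pm R(Z)$, we have $\Ex\,\delta_\omega(S)^2>\eta^8\mu^2$.
\end{lem}

\noindent\textit{Proof:} Put $\gamma:=\eta^2$, and suppose that $\Ex\,\delta_\omega^2\le\gamma^4\mu^2$. Conditioned on any one type, $\delta_\omega$ then has root mean square at most $2\gamma^2\mu$. We construct a labeling which fails only an $O(\eta)$ fraction of the tests. The implied constants in this proof do not depend on $\eta$.

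Write $Z=WW^\T$ with $W^\T W=I_d$. Let $X$ be the top $d\times d$ block of $DW$, and let $z_i^\T$ be its other rows. Use the subscript $0$ for the set of all columns. Then
\[
S_{00}=\pm(XX^\T-I),\qquad S_{0i}=\pm Xz_i,\qquad S_{ii}=\pm(\|z_i\|^2-1).
\]
The identity $W^\T W=I$ reads $X^\T X+\frac1B\sum_iz_iz_i^\T=2I$. Consequently, with $\Ex_i$ denoting the average over all rows,
\begin{equation}\label{eq:trace}
\Ex_i\,z_iz_i^\T\preceq\tfrac2dI,\qquad\tfrac1d\tr S_{00}+\Ex_iS_{ii}=0.
\end{equation}

\emph{Discarding negative directions.} By windows of type 1, the positive parts of the $S_{ii}$ have average at most $2\gamma^2\mu$. By windows of type 2, the same holds for the positive parts of the $d$ eigenvalues of the matrices $S_{JJ}$. By \eqref{eq:trace}, the two corresponding averages of negative parts sum to at most $4\gamma^2\mu$.

Call row $i$ \emph{good} if $S_{ii}\ge-\gamma\mu$. Let $Q_J$ project onto the eigenvectors of $S_{JJ}$ with eigenvalue at least $-\gamma\mu$, and let $Q:=\bigoplus_JQ_J$. Then all but a $4\gamma$ fraction of the rows are good, $I-Q$ has rank at most $4\gamma d$, and $\Ex_i|S_{ii}|=O(\gamma)$.

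\smallskip
\emph{Most rows have nearly unit length.} Let $v,v'$ be unit vectors in the ranges of $Q_J,Q_{J'}$, where $J\ne J'$. Using $w=(v\pm v')/\sqrt2$ in the definition of $\delta_{J\cup J'}$ shows that
\[
\|Q_JS_{JJ'}Q_{J'}\|\le\delta_{J\cup J'}+\gamma\mu.
\]
This also holds for $J=J'$, by the definition of $Q_J$. Summing over these $k\times k$ blocks gives
\[
\|QS_{00}Q\|_F^2\le(d/k)^2\cdot k\cdot O(\gamma^2\mu^2)=O(\gamma^2d).
\]
The matrix $G:=X^\T QX$ has the same eigenvalues as $QXX^\T Q=Q\pm QS_{00}Q$. Therefore $\|G-I\|_*\le4\gamma d+\sqrt d\,\|QS_{00}Q\|_F=O(\gamma d)$. The vectors $y_i:=QS_{0i}$ satisfy $\|y_i\|^2=z_i^\T Gz_i$, so \eqref{eq:trace} yields
\begin{equation}\label{eq:rows}
\Ex_i\big|\|y_i\|^2-1\big|\le\Ex_i|S_{ii}|+\tfrac2d\|G-I\|_*=O(\gamma).
\end{equation}

\emph{Most cells are full.} Let $y_{iJ}$ be the restriction of $y_i$ to $J$. If $i$ is good and $y_{iJ}\ne0$, then $v_{iJ}:=y_{iJ}/\|y_{iJ}\|$ lies in the range of $Q_J$. With $e_i$ the $i$-th coordinate vector, we obtain
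\begin{equation}\label{eq:read}
\tfrac12(e_i+v_{iJ})^\T S(e_i+v_{iJ})\ge\|y_{iJ}\|-\gamma\mu.
\end{equation}
For good active rows, windows of type 3 therefore give
\[
\|y_{iJ}\|\le u_{iJ}:=\mu_{iJ}+\gamma\mu+\delta_{\{i\}\cup J}.
\]
Let $\Ex'$ denote the average over active rows. Each active row has $d/(2k)$ cells, so $\sum_J\mu_{iJ}^2=1/(1-\eta)$. Minkowski's inequality now gives $\Ex'\sum_Ju_{iJ}^2\le1+O(\eta)$. On the other hand, \eqref{eq:rows} and the bound on the number of rows which are not good give $\Ex'\,\mathbf 1_{i\text{ good}}\|y_i\|^2\ge1-O(\gamma/\eta)$. Hence
\[
\Ex'\sum_J\big(u_{iJ}^2-\mathbf 1_{i\text{ good}}\|y_{iJ}\|^2\big)=O(\eta),
\]
and every term in this sum is nonnegative. Call a cell \emph{full} if its row is good and $\|y_{iJ}\|\ge0.99\mu$. Any other cell contributes at least $0.01\mu^2$. Since $\mu^2d/(2k)\ge1$, all but an $O(\eta)$ fraction of the cells are full.

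\smallskip
\emph{Decoding.} For a unit vector $v\in\R^k$, let
\[
\psi_a(v):=\frac1\mu\max_{y\in\mathcal B_a}\langle y,v\rangle=\sqrt{2/k}\,\sum_{t\in T_a}|v_t|\le1.
\]
For $a\ne a'$, the Cauchy--Schwarz inequality gives
\[
\psi_a(v)+\psi_{a'}(v)\le\sqrt{2/k}\,\|\mathbf 1_{T_a}+\mathbf 1_{T_{a'}}\|\le\sqrt{3.5}<1.88.
\]
So at most one label has $\psi_a(v)\ge0.94$. Give each full cell the label $a$ with $\psi_a(v_{iJ})\ge0.94$, if there is one. Label the other cells arbitrarily.

Consider a test whose two cells are full and whose window has $\delta_\omega\le0.01\mu$. All but an $O(\eta)$ fraction of the tests are of this kind. Let
\[
w_\pm:=\tfrac12(e_i+v_{iJ})\pm\tfrac12(e_{i'}+v_{i'J'}).
\]
Averaging over the two signs cancels the cross terms. By \eqref{eq:read}, the average of $w_\pm^\T Sw_\pm$ is at least $0.98\mu$. Both $h_\omega(w_+)$ and $h_\omega(w_-)$ equal the maximum of $\frac\mu2(\psi_a(v_{iJ})+\psi_{a'}(v_{i'J'}))$ over passing pairs $(a,a')$. Thus some passing pair has $\psi_a(v_{iJ})+\psi_{a'}(v_{i'J'})\ge1.94$. Both terms are then at least $0.94$, so $a$ and $a'$ are the labels we assigned, and the test passes.

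For small $\eta$, fewer than a $\kappa/3$ fraction of the tests fail. This is impossible for a no-instance. \qed

\subsection{From Windows to Points}

From now on $\eta$ is fixed.

\begin{thm}\label{thm:lower}
There are constants $c,C>0$ with the following property. Let $\eps\le c$, let $k$ be an even integer with $100\le k\le cn$, and let $Ck\eps^{-1}\ln(1/\eps)\le p\le\infty$. Set
\[
s^*:=n\cdot\min\{k/\eps^2,\ \sqrt{nk}/\eps\}.
\]
Given a gap-3SAT instance with at most $cs^*$ clauses, one can construct in $2^{O(\sqrt{s^*})}$-time an integer $n'\le n$ and a symmetric set $P$ of at most $n^C\eps^{-Ck}$ rational points, in dimension at most $2n/\eps$, such that
\[
d_{n'}^{(p)}(P)\le1+\tfrac32\eps\ \text{ for yes-instances},\qquad
d_{n'}^{(p)}(P)>1+\tfrac72\eps\ \text{ for no-instances}.
\]
In particular, a $(1+\eps)$-approximation distinguishes the two cases.
\end{thm}

\noindent\textit{Proof:} Let $c_1>0$ be a sufficiently small constant, and put $d^*:=c_1^2k/\eps^2$. Let $d$ be the largest multiple of $2k$ not exceeding $\min\{n,d^*\}$. For small $c$ we have $d\ge\frac12\min\{n,d^*\}\ge k/\eta$. We distinguish two cases. In each, we associate a rank $d$ projection $Z$ with every $n'$-dimensional linear subspace $V$.
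\begin{itemize}
\item If $d^*\le n$, let $B:=\lfloor n/d\rfloor$, $n':=Bd$, and $Z:=I-\Pi_V$. Put $S:=R(Z)$, $A_0:=I$, and $\beta:=1$.
\item If $d^*>n$, let $B:=\lfloor\sqrt{d^*/d}\rfloor$, $n':=d$, and $Z:=\Pi_V$. Put $S:=-R(Z)$, $A_0:=D^2-I$, and $\beta:=B$.
\end{itemize}
In both cases $Bd^2=\Omega(s^*)$, so the formula fits into the construction above. Furthermore $N\le2n/\eps$, and
\begin{equation}\label{eq:dist}
d(Dw,V)^2=w^\T(A_0+S)w,\qquad I\preceq A_0\preceq(2\beta-1)I,\qquad\beta\eps\le c_1\sqrt{k/d}.
\end{equation}

For $w\in\R^\omega\subset\R^N$, define $\|w\|_\omega^2:=w^\T A_0w+h_\omega(w)$. This is a maximum of positive definite quadratic forms, so $\|\cdot\|_\omega$ is a norm. It satisfies $\|w\|^2\le\|w\|_\omega^2\le2\beta\|w\|^2$. Take a Euclidean $\eps^2$-net of the unit sphere of $\R^\omega$, and rescale its elements to have $\|w\|_\omega=1$. Since $2\sqrt{2\beta}\,\eps^2\le\eps$, this gives an $\eps$-net $\mathcal N_\omega$ of the unit sphere of $\|\cdot\|_\omega$, measured in that norm. It has $\eps^{-O(k)}$ elements. Let $\pi_\omega$ be the probability of the window $\omega$, and define
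\[
P:=\{\pm\pi_\omega^{1/p}Dw:\ \omega\text{ a window},\ w\in\mathcal N_\omega\}.
\]
There are $(n/\eps)^{O(1)}$ windows, which gives the stated bound on $|P|$. Because $P$ is symmetric, $d^{(p)}(P,V+a)$ is a convex and even function of $a$. So it suffices to consider linear subspaces $V$.

For a yes-instance, take the subspace corresponding to Lemma~\ref{lem:complete}. Then $S_\omega\in\cK_\omega$, so $d(Dw,V)\le\|w\|_\omega=1$ for every $w\in\mathcal N_\omega$. Hence $d^{(p)}(P,V)\le(2\max_\omega|\mathcal N_\omega|)^{1/p}\le1+\eps$, by our assumption on $p$.

Conversely, suppose that $d^{(p)}(P,V)\le1+4\eps$. Let $t_\omega:=\max_{w\in\mathcal N_\omega}d(Dw,V)$ and $\delta_\omega:=\delta_\omega(S)$. The map $w\mapsto d(Dw,V)$ is a seminorm. So $t_\omega$ is at least $1-\eps$ times its maximum over $\|w\|_\omega=1$. By \eqref{eq:dist},
\[
t_\omega^2\ge(1-\eps)^2\big(1+\delta_\omega/(2\beta)\big)\qquad\text{whenever }\delta_\omega>0.
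\]
For $p=\infty$ this gives $\delta_\omega=O(\beta\eps)$ for all $\omega$. For finite $p$, put $\rho:=(1+4\eps)^2/(1-\eps)^2$, and let $\chi_\omega$ be the positive part of $(1+\delta_\omega/(2\beta))/\rho-1$. Since $\Ex\,t_\omega^p\le(1+4\eps)^p$, Markov's inequality gives $\Pr[\chi_\omega\ge z]\le(1+z)^{-p/2}$ for $z>0$. Integrating yields $\Ex\chi_\omega^2=O(p^{-2})=O(\eps^2)$. In either case,
\[
\Ex\,\delta_\omega^2=O(\beta^2\eps^2)=O(c_1^2\mu^2).
\]
For small $c_1$, Lemma~\ref{lem:sound} shows that the formula is not a no-instance.

Finally, round each point to rational coordinates, symmetrically, moving it by at most $\eps/(2|P|)$. This changes the error of every subspace by at most $\eps/2$. The construction takes $(n\eps^{-k})^{O(1)}$-time. This is $2^{O(\sqrt{s^*})}$, because $s^*\ge nk/\eps\ge k^2/\eps$. \qed

\medskip
To compare this with Theorem~\ref{thm:rand}, fix a sufficiently large constant $C$. Consider a sequence of parameters $(n_i,p_i,M_i,\eps_i)$, computable in time polynomial in $i$, with exponents $\cE_i=\Theta(i)$ given by \eqref{eq:E}. Call the sequence \emph{admissible} if
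\[
n_i\ge C,\qquad\eps_i\le1/C,\qquad p_i\ge C\eps_i^{-1}\ln(1/\eps_i),\qquad M_i\ge(n_i/\eps_i)^C.
\]

\begin{cor}\label{cor:tight}
Fix an admissible sequence and $\beta\in(0,1/2)$. Suppose that an algorithm computes $(1+\eps_i)$-approximations for $p=p_i$, for at most $M_i$ points and target dimension at most $n_i$, in time $2^{\cE_i^{1-\beta}}$ times a polynomial in the input size. Then 3SAT with $s$ clauses can be solved in $2^{s^{1-\beta+o(1)}}$-time, by a randomized algorithm if the given one is randomized.
\end{cor}

\noindent\textit{Proof:} Drop the index $i$. With $\ell:=\min\{n,\eps p,\ln M\}$, formula \eqref{eq:E} becomes
\[
\cE=n\cdot\min\{\ell/\eps^2,\ \sqrt{n\ell}/\eps\}.
\]
Choose $k$ to be a small constant multiple of $\min\{n,\ \min\{\eps p,\ln M\}/\ln(1/\eps)\}$, rounded to an even integer. By admissibility, Theorem~\ref{thm:lower} applies and produces at most $M$ points. Moreover $\Omega(\cE/\ln(1/\eps))\le s^*\le\cE$, and $\ln(1/\eps)\le\ln\cE$.

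Given a formula with $s$ clauses, apply Theorem~\ref{thm:PCP}. The result fits into Theorem~\ref{thm:lower} for some $i=s\log^{O(1)}s$. Constructing the point set, running the algorithm, and evaluating its output take $2^{\cE^{1-\beta}+O(\sqrt\cE)}$-time in total. \qed

\begin{rem}
Since $\log(1/\eps)=O(\log\cE)$, Theorem~\ref{thm:rand} has exponent $\cE^{1+o(1)}$. Corollary~\ref{cor:tight} therefore matches it in all three cases of \eqref{eq:E}. When $p=\infty$ and $M$ is unrestricted, one may take $k=\Theta(n)$ in Theorem~\ref{thm:lower}. This encodes $\Omega(n^2/\eps)$ clauses, with no logarithmic loss, and matches the deterministic bound of Theorem~\ref{thm:det} up to the factor $\log^2(1/\eps)$.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{AS} A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.}, 8, 2004.

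\bibitem{BRS} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.

\bibitem{Bar} S. Bartlmae. Inapproximability of Euclidean Steiner tree. arXiv:2611.24611, 2026.

\bibitem{BS} E. Ben-Sasson and M. Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.}, 38, 2008.

\bibitem{BCLP} D. Bertsimas, R. Cory-Wright, S. Lo, and J. Pauphilet. Optimal low-rank matrix completion: semidefinite relaxations and eigenvector disjunctions. Preprint, 2023.

\bibitem{BGK} A. Brieden, P. Gritzmann, and V. Klee. Inapproximability of some geometric and quadratic optimization problems. In \emph{Approximation and Complexity in Numerical Optimization}, Kluwer, 2000.

\bibitem{CDM} K. Clarkson, P. Drineas, M. Magdon-Ismail, M. Mahoney, X. Meng, and D. Woodruff. The fast Cauchy transform and faster robust linear regression. \emph{SIAM J. Comput.}, 45, 2016.

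\bibitem{DTV} A. Deshpande, M. Tulsiani, and N. Vishnoi. Algorithms and hardness for subspace approximation. In \emph{SODA}, 2011.

\bibitem{DV} A. Deshpande and K. Varadarajan. Sampling-based dimension reduction for subspace approximation. In \emph{STOC}, 2007.

\bibitem{Din} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54, 2007.

\bibitem{GLPW} M. Ghashami, E. Liberty, J. Phillips, and D. Woodruff. Frequent Directions: simple and deterministic matrix sketching. \emph{SIAM J. Comput.}, 45, 2016.

\bibitem{GRSW} V. Guruswami, P. Raghavendra, R. Saket, and Y. Wu. Bypassing UGC from some optimal geometric inapproximability results. \emph{ACM Trans. Algorithms}, 12, 2016.

\bibitem{HV02} S. Har-Peled and K. Varadarajan. Projective clustering in high dimensions using core-sets. In \emph{SoCG}, 2002.

\bibitem{HV04} S. Har-Peled and K. Varadarajan. High-dimensional shape fitting in linear time. \emph{Discrete Comput. Geom.}, 32, 2004.

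\bibitem{IK} M. A. Iwen and F. Krahmer. Fast subspace approximation via greedy least-squares. arXiv:1312.1413, 2013.

\bibitem{KM} Karthik C. S. and D. Minzer. Almost optimal lower bounds under Almost ETH for approximating Euclidean $k$-means. arXiv:2611.14892, 2026.

\bibitem{LMW} H. Lin, V. Mirrokni, and D. Woodruff. Nearly optimal strong coresets for $\ell_p$ subspace approximation. arXiv:2608.26047, 2026.

\bibitem{Lin} G. Lindblad. Completely positive maps and entropy inequalities. \emph{Comm. Math. Phys.}, 40, 1975.

\bibitem{Pan} R. Panigrahy. Minimum enclosing polytope in high dimensions. arXiv:cs/0407020, 2004.

\bibitem{PY} C. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.}, 43, 1991.

\bibitem{SV} N. Shyamalkumar and K. Varadarajan. Efficient subspace approximation algorithms. \emph{Discrete Comput. Geom.}, 47, 2012.

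\bibitem{VVYZ} K. Varadarajan, S. Venkatesh, Y. Ye, and J. Zhang. Approximating the radii of point sets. \emph{SIAM J. Comput.}, 36, 2007.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:norm}}\label{app}

We apply four reductions in turn.

\begin{enumerate}

\item \emph{Bounding $p$.} Every $e\in\R^M$ satisfies $\|e\|_p\le\|e\|_q\le e^{\eps}\|e\|_p$ for $q$ as in \eqref{eq:E}. So we may replace $p$ by $q$.

\item \emph{Removing the offset.} Let $R:=(\sum_j\|x_j\|^q)^{1/q}$, which we may assume is positive. Replace each $x_j$ by $(x_j,h_0)\in\R^{N+1}$, where $h_0:=3R/\eps$. Let $\rho_0$ be the optimal error of an $(n+1)$-dimensional linear subspace for the new points. Taking the span of $\mathcal A\times\{h_0\}$ for an optimal $\mathcal A$ shows that $\rho_0\le d_n^{(q)}(P)\le R$.

Conversely, let $V$ be such a subspace with error at most $2R$. Then $h_0\,d(e_{N+1},V)\le3R$. So every unit vector $z=(z',z_{N+1})\perp V$ has $|z_{N+1}|\le\eps$. The set $\mathcal A:=\{x:(x,h_0)\in V\}$ is therefore an $n$-dimensional affine subspace, and
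\[
d(x,\mathcal A)=\max_{z\perp V,\ \|z\|=1}\frac{\langle z,(x,h_0)\rangle}{\|z'\|}\le\frac{d((x,h_0),V)}{\sqrt{1-\eps^2}}.
\]
From now on, $P=\{x_j\}$ denotes the lifted points.

\item \emph{Greedy least-squares.} This step follows \cite{IK}. By H\"older's inequality, any $m$ of the points have optimal squared least-squares error at most $m^{1-2/q}\rho_0^2$. Theorem~\ref{thm:FD} finds an $(n+1)$-dimensional subspace with at most twice this error. The $\lceil m/2\rceil$ points closest to it each have squared distance at most $4m^{-2/q}\rho_0^2$, so their $\ell_q$-error is at most $2\rho_0$.

Remove these points and repeat. After at most $1+\log_2M$ rounds, the sum $\cS$ of the subspaces found has small dimension and satisfies $d^{(q)}(P,\cS)\le\beta\rho_0$, where $\beta:=2(1+\log_2M)$. We replace $\cS$ by the span of $\Pi_\cS P$, which does not change these projections. Let $d:=\dim\cS$.

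The subspace from the first round has $\ell_q$-error between $\rho_0$ and $\sqrt{2M}\rho_0$. If that error is zero, we are done. Otherwise it gives $O(\eps^{-1}\log M)$ candidate values $\rho$, one of which lies in $[\rho_0,(1+\eps)\rho_0]$. We perform the last step for each candidate, after dividing all points by it. We analyze the correct candidate, for which $1/(1+\eps)\le\rho_0\le1$ after scaling.

\item \emph{Shrinking long directions.} Write $\|z\|_P:=(\sum_j|\langle x_j,z\rangle|^q)^{1/q}$. Apply Theorem~\ref{thm:ell} to $\Pi_\cS P$, and extend the resulting matrix $Q$ by zero on $\cS^\perp$. For every $z$,
\[
\sqrt{z^\T Qz}\le\|\Pi_\cS z\|_P\le\|z\|_P+\beta\|z\|.
\]
Set $\eps':=\eps/(2+\beta)^2$, $T:=(I+\eps'Q)^{-1/2}$, and $P':=TP$. Since $\|T\|\le1$, the image under $T$ of an optimal subspace for $P$ has error at most $1$ for $P'$. This is property 1.

Every unit vector $e\in\cS$ has $\|Te\|_P^2\le4d^2\,e^\T TQTe\le4d^2/\eps'$. Also, $T$ is the identity on $\cS^\perp$. Summing over an orthonormal basis of $\cS$ gives
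\[
\Big(\sum_j\|Tx_j\|^q\Big)^{1/q}\le\beta+2d^2/\sqrt{\eps'}=:\sqrt K,
\]
and $K$ is small. Candidates for which this bound fails are discarded.

Finally, suppose that $d^{(q)}(P',V)\le1+C_1\eps\le2$. Note that $(T^{-1}V)^\perp=T(V^\perp)$. Let $z'\perp V$ be a unit vector, and put $z:=Tz'$. Then $\|z\|\le1$ and $\|z\|_P=\|z'\|_{P'}\le2$, so
\[
1=\|z\|^2+\eps'z^\T Qz\le\|z\|^2+\eps.
\]
Since $\langle x,z\rangle=\langle Tx,z'\rangle$, it follows that $d(x,T^{-1}V)\le d(Tx,V)/\sqrt{1-\eps}$ for every $x$. Thus $T^{-1}V$ has error at most $(1+O(\eps))\rho_0$ for the lifted points. Undoing the scaling and the first two reductions gives property 2.
\end{enumerate}
All four reductions are fast, because $T$ differs from $I$ only on $\cS$. \qed

\end{document}
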